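# A short proof of the Hatcher–Ivanov theorem on spaces of incompressible surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the homotopy groups of the space of incompressible surfaces in a 3‑manifold without parametrized surgery. A family of surfaces is enclosed in finitely many nested product neighbourhoods. These are moved one at a time by ordinary isotopies, and the family is dragged along with a cutoff function. No surface of the family is ever put in general position.

## 1. Introduction

Let $M$ be a compact, connected, orientable, irreducible smooth 3‑manifold. A surface $S\subset M$ is *incompressible* if it is compact, connected, orientable, properly embedded, $\pi_1$‑injective and not a sphere. We call $S$ a *fibre* if it is closed and is a fibre of a bundle $M\to S^1$.

Write $D(X)$ for the group of diffeomorphisms of $X$ fixing $\partial X$ pointwise. Let $E=E(S,M)$ be the path component of the inclusion in the space of embeddings $S\to M$ that agree with the inclusion on $\partial S$. Let $P=P(S,M)$ be the space of their images. The map $E\to P$ is a fibration whose fibre is a union of components of $D(S)$.

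**Theorem 1** (Hatcher, Ivanov). *Let $S\subset M$ be incompressible.*

*(a) If $S$ is not a fibre, then $\pi_kP=0$ for all $k>0$. If $S$ is a fibre, the circle of fibres $S^1\to P$ induces an isomorphism on $\pi_k$ for all $k>0$.*

*(b) $\pi_kE=0$ for all $k>1$, and $\pi_1E=0$ unless $S$ is a torus or a fibre. If $S$ is a fibre, the inclusion of the embeddings whose image is a fibre of the given bundle induces an isomorphism on $\pi_1$. If $S$ is a torus but not a fibre, the same holds for the embeddings with image $S$.*

Section 5 deduces the homotopy groups of $D(M)$ for Haken $M$.

### Previous proofs

The theorem is due to Hatcher [H1] and Ivanov [I], after work of Waldhausen [W1] and Laudenbach [L]. The smooth version depends on the Smale conjecture [H2]. The simplest proof of the full statement known to me is Hatcher's [H3].

That proof intersects the surfaces of a $k$‑parameter family with slices of a collar, and removes the intersection circles by isotopies that vary with the parameter. It needs:

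- functions ordering the circles, made injective by general position after replacing each slice by $2k+1$ copies;
- a truncation scheme for the isotopies;
- a contractible space of choices for each isotopy, with an induction over skeleta to make the choices coherent.

This construction is run for balls, then for product regions, and then, with lifts to a cover, for closed surfaces.

Nariman [N] avoids parametrized surgery for the corollary on Haken manifolds with nonempty boundary. He uses semi‑simplicial resolutions of classifying spaces and spectral sequences instead.

### What is new

We replace the whole parametrized construction by two elementary observations, Lemmas 3 and 4. Disjunction becomes an induction on one integer, the number of circles in which finitely many surfaces meet a fixed one. Each step uses a single isotopy of $M$. The argument covers closed and bounded surfaces, and the exceptional circle in (a) comes from a cover by two open sets.

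Several ingredients are borrowed. Lemma 1 is essentially Waldhausen's [W1, §5], and we prove it in full. The tree argument in Lemma 2, and the use of collars and cutting in §4, follow [H3]. Choosing an innermost region for a finite collection is standard in the study of complexes of curves and surfaces; see [N, DHNS]. Nested neighbourhoods indexed by cells of a parameter space appear, for solid tori, in Gabai's work [Ga].

### Conventions and quoted results

An *isotopy of $M$* starts at the identity and has compact support in the interior. We write $M|T$ for $M$ cut along $T$, and round corners when convenient. We freely use the sphere theorem and the parametrized forms of isotopy extension and uniqueness of collars. In particular, a compact family in $P$ may be assumed to agree with $S$ near $\partial M$.

We also quote four results. In them $S\ne S^2$ is a compact connected orientable surface and $I=[0,1]$.

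**(Q1)** $D(B^3)$ is contractible [H2]. This input is unavoidable, since it is equivalent to Theorem 1 for a disc in a ball.

**(Q2)** $\pi_kD(S)=0$ for $k>0$, except that for the torus, evaluation at a point gives $\pi_1D(S)\cong\pi_1S$ (Smale, Earle–Eells, Earle–Schatz; see [Gr]).

**(Q3)** Let $Q$ be a compact orientable irreducible 3‑manifold, and let $S\subset\partial Q$ not be a disc. If $\pi_1S\to\pi_1Q$ is an isomorphism, then $(Q,S)\cong(S\times I,S\times0)$ [He, Theorem 10.2].

**(Q4)** The group $\mathcal C(S)$ of diffeomorphisms of $S\times I$ fixing $S\times1\cup\partial S\times I$ pointwise is connected. This is [W1, Lemma 3.5], with Cerf's theorem [C] to pass to the smooth category.

## 2. Finitely many surfaces

There are no parameters in this section. A *product region* between surfaces $C$ and $W$ is a 3‑manifold $Q$ with $\partial Q=C\cup W$, $C\cap W=\partial C=\partial W$ and $(Q,C)\cong(C\times I,C\times0)$. It deformation retracts to $W$.

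**Lemma 1.** *Let $Y$ be a compact connected orientable irreducible 3‑manifold and $R\subset\partial Y$ a compact connected $\pi_1$‑injective surface. Let $C\subset Y$ be an incompressible surface, not a disc, with $\partial C\subset\operatorname{int}R$, that is homotopic rel $\partial C$ into $R$. Assume $\partial C\neq\emptyset$ or $R\ne\partial Y$. Then $Y$ contains a product region between $C$ and a subsurface of $R$.*

*Proof.* The homotopy identifies $\pi_1C$ with a subgroup of $\pi_1R$. Let $Y_C\to Y_R\to Y$ be the covers corresponding to these two groups, and lift $C$ and the homotopy to $Y_C$. The lifted homotopy ends in the preimage $R_C$ of the standard copy of $R$ in $Y_R$. Thus $[C]=0$ in $H_2(Y_C,R_C;\mathbb Z/2)$. So $C$ cuts off a compact connected $Q\subset Y_C$ with $\partial Q=C\cup W$ and $W\subset R_C$. By van Kampen's theorem $\pi_1Q$ injects into $\pi_1Y_C$, so $\pi_1C\to\pi_1Q$ is an isomorphism.

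Project $Q$ to $Y$ or to $Y_R$. In either case $C$ embeds. The number of preimages of a point is locally constant off $C$ and jumps by exactly one across $C$. Since $C$ is connected, *the projection of $Q$ is an embedding unless it is onto.*

If $R\neq\partial Y$, then $Q\to Y$ misses $\partial Y-R$, so it is an embedding.

Suppose $R=\partial Y$, so that $\partial C\ne\emptyset$. If $Q\to Y_R$ were onto, $Y_R$ would be compact with boundary $R$, and $H_1R\neq0$ would inject into $H_1Y_R$. This contradicts Poincaré duality. So $Q$ embeds in $Y_R$, and $W$ embeds in $R$. As $W$ has boundary and $R$ does not, $W$ misses a point of $R$. Again $Q\to Y$ is not onto, so it is an embedding.

Finally, $Q$ is irreducible, because a ball in $Y$ cannot contain $C$. Apply (Q3). ∎

Taking $R$ to be each end of $S\times I$ in turn gives:

$(\ast)$ *If $S$ is closed, a closed incompressible surface in $S\times I$ cuts it into two products, and so is isotopic to a level.*

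**Lemma 2.** *Let $T\subset M$ be incompressible. Consider a finite list of incompressible surfaces transverse to $T$, each of which can be moved off $T$ by an isotopy of $M$. They may intersect one another arbitrarily. If some member meets $T$, then there are a member $F$ and an isotopy $h_s$ of $M$ such that*

- *$h_1(F)$ meets $T$ transversely, in fewer circles than $F$ does;*
- *$h_s$ fixes every member that is disjoint from $F$.*

*Proof.* We find a member $F$ and a product region $Q\subset\operatorname{int}M$ between $C\subset F$ and $W\subset T$, with $\partial C\ne\emptyset$, such that $Q$ misses $F-C$ and every member disjoint from $F$. Pushing $C$ across $Q$ and slightly past $W$, with support near $Q$, then proves the lemma.

*Case 1: some intersection circle is null‑homotopic in $M$.* Among all discs in $T$ bounded by intersection circles, choose one, $W$, that is minimal under inclusion. Say $\partial W\subset F$. By minimality, $\operatorname{int}W$ misses $F$, and $W$ misses every member disjoint from $F$.

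The circle $\partial W$ bounds a disc $C\subset F$, and $C\cup W$ bounds a ball $Q$. The surface $F-C$ and the members disjoint from $F$ are connected and miss $\partial Q$. Each reaches $\partial M$ or contains a loop essential in $M$, so each misses $Q$.

*Case 2: all intersection circles are essential.* Then $T$ cuts the members into *pieces* that are incompressible in $Y=M|T$. We first find a piece to which Lemma 1 applies.

The lifts of $T$, called walls, cut the universal cover of $M$ into chambers, and the dual graph is a tree. Walls and chambers are contractible, being universal covers of $T$ and of the aspherical components of $Y$.

Let $\tilde F$ be a component of the preimage of a member that meets $T$. Lifting an isotopy of that member off $T$ shows that the stabilizer of $\tilde F$ preserves a chamber $K_0$ containing $\partial\tilde F$. This stabilizer acts cocompactly on $\tilde F$. Hence, among the chambers met by $\tilde F$, there is one, $K\ne K_0$, farthest from $K_0$.

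A component $\tilde C$ of $\tilde F\cap K$ has nonempty boundary, all of it in the wall $\tilde R$ of $K$ facing $K_0$. The stabilizer $H$ of $\tilde C$ preserves $K$ and $K_0$, hence $\tilde R$. Since $K$ and $\tilde R$ are contractible, $K/H$ deformation retracts to $\tilde R/H$. So the piece $\tilde C/H$ is homotopic in $Y$, rel boundary, into a copy of $T$. By Lemma 1 it cuts off a product region.

There are finitely many product regions in $Y$ between a piece with nonempty boundary and a subsurface of a copy of $T$. Choose a minimal one, $Q$, between $C\subset F$ and $W$.

Suppose that another piece $C'$ of $F$, or a piece $C'$ of a member disjoint from $F$, meets $Q$. Then $C'\subset Q$ and $\partial C'\subset\operatorname{int}W$. It is not closed, because $\pi_1Q$ is free. Since $Q$ deformation retracts to $W$, Lemma 1 for $(Q,W,C')$ gives a smaller product region, a contradiction. Finally, $Q$ meets $\partial Y$ only in $W$, so it embeds in $\operatorname{int}M$ as required. ∎

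## 3. Families

Fix a product neighbourhood $S\times[-2,2]$ of $S=S\times0$, and put $T=S\times1$. If $S$ is a fibre, take the levels to be fibres.

A *slab* $N$ is the image of some $S\times[-a,a]$, $0<a<1$, under an isotopy of $M$. Its two *faces* are the images of $S\times\{\pm a\}$, and $N^\circ$ is $N$ minus its faces. By definition, each face can be moved off $T$ by an isotopy of $M$.

Let $(\Sigma_t)_{t\in S^k}$ be a family in $P$, with $k\geq1$. An *enclosure* of the family is a finite list $(A_1,N_1),\dots,(A_n,N_n)$ of closed sets $A_i\subset S^k$ and slabs $N_i$ such that

**(E1)** $\Sigma_t\subset N_i^\circ$ for all $t\in A_i$;

**(E2)** $N_i\subset N_j^\circ$ whenever $i<j$ and $A_i\cap A_j\neq\emptyset$.

Call $N_i$ and $N_j$ *neighbours* if $i\ne j$ and $A_i\cap A_j\ne\emptyset$. Slabs that are not neighbours may intersect arbitrarily.

**Lemma 3.** *A family with $\Sigma_*=S$ at the base point $*$ has an enclosure in which the $A_i$ cover $S^k$, all faces are transverse to $T$, and $N_i$ misses $T$ whenever $*\in A_i$.*

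*Proof.* Give $M$ a metric that is a product on $S\times[-2,2]$ and near $\partial M$. By compactness there is $r>0$, with $(k+2)r<1$, such that for $0<a\le(k+1)r$ the closed $a$‑neighbourhood of every $\Sigma_t$ is tubular and is standard near $\partial M$. It is a slab, by isotopy extension along a path from $*$ to $t$.

Triangulate $S^k$. For each simplex $\sigma$, let $A_\sigma$ be the closed star of its barycentre $b_\sigma$ in the second barycentric subdivision. These sets cover $S^k$, and distinct simplices of equal dimension give disjoint sets. Take the triangulation so fine that $\Sigma_t$ has Hausdorff distance less than $r/2$ from $\Sigma_{b_\sigma}$ for all $t\in A_\sigma$.

Let $N_\sigma$ be the closed neighbourhood of $\Sigma_{b_\sigma}$ of radius $(1+\dim\sigma)r$, and list the simplices by increasing dimension. The triangle inequality gives (E1), (E2) and the condition at $*$. These conditions are open, so a small perturbation of the slabs makes their faces transverse to $T$. ∎

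**Lemma 4.** *Given an enclosure, let $h_s$ be an isotopy of $M$ fixing the faces of all neighbours of $N_i$. Replace $N_i$ by $h_1(N_i)$ and leave all other slabs unchanged. The result is an enclosure of a homotopic family.*

*Proof.* Choose a continuous $\rho:S^k\to[0,1]$ that equals $1$ on $A_i$ and $0$ on every $A_j$ disjoint from $A_i$. Use the homotopy
$$\Sigma_{t,s}=h_{s\rho(t)}(\Sigma_t),\qquad 0\le s\le1 .$$
For $t\in A_i$ it ends in $h_1(N_i^\circ)$. For $t\in A_j$ with $j\ne i$ it stays in $N_j^\circ$: either $N_j$ is a neighbour, and then every $h_s$ preserves it, or $\rho(t)=0$. This gives (E1). Condition (E2) persists because $h_1$ preserves the neighbours of $N_i$. ∎

**Proposition 5.** *A family with $\Sigma_*=S$ is homotopic, with $\Sigma_*$ remaining disjoint from $T$, to a family of the following kind.*

1. *If $\partial S\ne\emptyset$, every $\Sigma_t$ misses $T$.*
2. *If $\partial S=\emptyset$, there is a neighbourhood $V=S\times[1-\varepsilon,1+\varepsilon]$ of $T$ such that every $\Sigma_t$ misses $T$ or lies in $\operatorname{int}V$.*

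*Proof.* Take the enclosure of Lemma 3. If some face meets $T$, apply Lemma 2 to the list of all faces. It selects a face $F$ of some $N_i$ and an isotopy.

The other face of $N_i$ is disjoint from $F$, and by (E2) so are the faces of all neighbours of $N_i$. The isotopy therefore fixes them. So Lemma 4 applies, and it lowers the total number of circles in which the faces meet $T$. Repeat until no face meets $T$. The slabs with $*\in A_i$ are never changed, so $\Sigma_*$ stays off $T$.

Since $T$ is connected, each slab now either misses $T$ or contains it. No slab meets $\partial T$, so (1) follows.

Suppose $S$ is closed. Discard the pairs $(A_i,N_i)$ whose slab misses $T$. All further isotopies will fix $T$, so surfaces that miss $T$ will continue to do so. Choose $V$ in the interior of every remaining slab, and treat these slabs in increasing order.

By $(\ast)$, the closure of $N_i-V$ consists of two products. An isotopy supported close to them shrinks $N_i$ into $\operatorname{int}V$. Its support can be chosen to miss $T$ and the earlier neighbours, which already lie in $\operatorname{int}V$. By (E2) it can also be chosen inside the interiors of the later neighbours. So Lemma 4 applies. At the end all remaining slabs lie in $\operatorname{int}V$, which proves (2). ∎

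## 4. Proof of Theorem 1

In Steps 1–4 we assume that $\mathcal C(S)$ is weakly contractible. Step 5 removes this assumption.

**Step 1: surfaces parallel to the boundary.** *Suppose a compact 3‑manifold $Y$ contains $S\times I$, meeting $\partial Y$ exactly in $B=S\times1\cup\partial S\times I$. Then $P(S\times0,Y)$ is weakly contractible.*

Consider the embeddings $e:S\times I\to Y$ that are the inclusion on $B$ and satisfy $e^{-1}(\partial Y)=B$. They form a weakly contractible space, by uniqueness of collars, since $S\times I$ shrinks rel $B$ into any neighbourhood of $B$. By isotopy extension, $e\mapsto e(S\times0)$ is a fibration onto $P(S\times0,Y)$. Its fibre is $\mathcal C(S)$, and the claim follows.

**Step 2: part (a) when $\partial S\ne\emptyset$.** By Proposition 5, $\pi_kP(S,M|T)\to\pi_kP$ is onto for $k>0$. The source vanishes by Step 1.

**Step 3: part (a) when $S$ is closed.** Fix a class in $\pi_kP$, and apply Proposition 5 to obtain $V$. Consider the open sets
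$$U=\{\Sigma\in P:\Sigma\subset\operatorname{int}V\},\qquad U'=\{\Sigma\in P:\Sigma\cap T=\emptyset\}.$$
Let $T_\pm=S\times\{1\pm\varepsilon/2\}$, and let $U_\pm$ be the path component of $T_\pm$ in $U'$. Thus $S\in U_-$.

By $(\ast)$, $U$ is connected and $U\cap U'$ has exactly two components, those of $T_-$ and $T_+$. Apply Step 1 to $V$, to its two halves, and to $M|T$. It shows that $U$, both components of $U\cap U'$, and $U_\pm$ are weakly contractible.

The component of $S$ in $U\cup U'$ is $P'=U\cup(U_-\cup U_+)$. A union of two open sets is weakly equivalent to their homotopy pushout. Hence $P'$ is weakly equivalent to an interval if $U_-\ne U_+$, and to a circle if $U_-=U_+$. By Proposition 5, our class comes from $\pi_kP'$.

If $U_-=U_+$, then in $M|T$ the surface $T_-$ is parallel to one copy of $T$ and homotopic into the other. Lemma 1 gives $M|T\cong S\times I$, so $S$ is a fibre. Thus, when $S$ is not a fibre, $P'$ is weakly contractible and our class is zero.

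When $S$ is a fibre, the circle of fibres runs from $T_-$ to $T_+$ in $U$ and returns in $U'$. It is therefore a weak equivalence $S^1\to P'$, and so $\pi_kS^1\to\pi_kP$ is onto. The lifts of the surfaces of $P$ to the infinite cyclic cover $S\times\mathbb R$ of $M$ form a $\mathbb Z$‑covering of $P$. Its monodromy $w:\pi_1P\to\mathbb Z$ takes the circle of fibres to a generator. So $\pi_1S^1\to\pi_1P$ is also injective.

**Step 4: part (b).** By (a), $E$ is weakly equivalent to the restriction of the fibration $E\to P$ to the point $S$ or, if $S$ is a fibre, to the circle of fibres. All assertions of (b) follow from this and (Q2).

**Step 5: $\mathcal C(S)$ is weakly contractible.** It is connected by (Q4). For $k>0$, restriction to $S\times0$ gives an exact sequence
$$\pi_kD(S\times I)\to\pi_k\mathcal C(S)\to\pi_kD(S).$$
The second map is zero. By (Q2) we need only check this for the torus and $k=1$. There, for a loop $g_t$ in $\mathcal C(S)$, the loops $t\mapsto\operatorname{pr}_Sg_t(x,u)$, $0\le u\le1$, contract the track of $(x,0)$. So it suffices to show that $\pi_kD(S\times I)=0$ for $k>0$.

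Suppose Theorem 1 is known for an incompressible $F\subset Y$ with $\partial F\ne\emptyset$. Restricting diffeomorphisms to $F$ is a fibration with fibre $D(Y|F)$, so
$$\pi_kD(Y|F)\cong\pi_kD(Y)\qquad(k>0).\tag{$\dagger$}$$
Now treat three cases in order. In each, Steps 1–4 give Theorem 1 for that kind of surface, in every ambient manifold, before we pass to the next.

- If $S$ is a disc, then $S\times I$ is a ball, and (Q1) applies.
- If $\partial S\ne\emptyset$, then $S\times I$ is a handlebody. Cut it along discs to a ball and use $(\dagger)$.
- If $S$ is closed, cut $S\times I$ along a nonseparating vertical annulus to a handlebody and use $(\dagger)$.

This completes the proof of Theorem 1. ∎

## 5. Diffeomorphism groups

For completeness we derive the second theorem of [H3]. We use two further classical facts.

- If $\partial M\ne\emptyset$, then $M$ can be reduced to balls by successive cuts along incompressible surfaces with nonempty boundary [W1, §1].
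- If $M$ is closed and Haken and $\pi_1M$ has nontrivial centre, then $M$ has a Seifert fibration with coherently oriented fibres [W2]. For any such fibration of a closed Haken manifold other than $T^3$, the centre is infinite cyclic and generated by a regular fibre (see [He, Chapter 12]).

**Theorem 2.** *Let $M$ be Haken. Then $\pi_kD(M)=0$ for all $k>0$, unless $M$ is a closed Seifert manifold with coherently orientable fibres. In that case the rotations of the fibres, $S^1\to D(M)$, induce isomorphisms on $\pi_k$ for all $k>0$, except that for $M=T^3$ the circle is replaced by the translations $T^3\to D(M)$.*

*Proof.* If $\partial M\neq\emptyset$, use the first fact, $(\dagger)$ and (Q1).

Let $M$ be closed and $S\subset M$ incompressible. The bounded case, applied to $M|S$, shows that $\pi_kD(M)\to\pi_kE$ is injective for $k>0$. So $\pi_kD(M)=0$ for $k>1$.

Evaluation at a point of $S$ gives an injection $\pi_1E\to\pi_1M$. Indeed, a class in the kernel has trivial image in $\pi_1P$, because that group is zero or is detected by $w$. The class therefore comes from $\pi_1D(S)$, which injects into $\pi_1S\subset\pi_1M$ by (Q2).

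Thus evaluation embeds $\pi_1D(M)$ in $\pi_1M$. The image lies in the centre, since the track of a loop of diffeomorphisms commutes with every loop. By the second fact, either the centre is trivial, or the stated rotations or translations map isomorphically onto it on $\pi_1$. ∎

## References

[C] J. Cerf, *Sur les difféomorphismes de la sphère de dimension trois ($\Gamma_4=0$)*, Lecture Notes in Math. 53, Springer, 1968.

[DHNS] R. Dickmann, Z. Himes, A. Nolte and R. Shapiro, Homotopy types of fine curve and fine arc complexes, arXiv:2602.09897.

[Ga] D. Gabai, The Smale conjecture for hyperbolic 3‑manifolds, *J. Differential Geom.* 58 (2001), 113–149.

[Gr] A. Gramain, Le type d'homotopie du groupe des difféomorphismes d'une surface compacte, *Ann. Sci. École Norm. Sup.* 6 (1973), 53–66.

[H1] A. Hatcher, Homeomorphisms of sufficiently large $P^2$‑irreducible 3‑manifolds, *Topology* 15 (1976), 343–347.

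[H2] A. Hatcher, A proof of the Smale conjecture, *Ann. of Math.* 117 (1983), 553–607.

[H3] A. Hatcher, Spaces of incompressible surfaces, arXiv:math/9906074.

[He] J. Hempel, *3‑Manifolds*, Ann. of Math. Studies 86, Princeton, 1976.

[I] N. V. Ivanov, Diffeomorphism groups of Waldhausen manifolds, *J. Soviet Math.* 12 (1979), 115–118 (Russian original 1976).

[L] F. Laudenbach, *Topologie de la dimension trois: homotopie et isotopie*, Astérisque 12, 1974.

[N] S. Nariman, A local to global argument on low dimensional manifolds, arXiv:1706.04602.

[W1] F. Waldhausen, On irreducible 3‑manifolds which are sufficiently large, *Ann. of Math.* 87 (1968), 56–88.

[W2] F. Waldhausen, Gruppen mit Zentrum und 3‑Mannigfaltigkeiten, *Topology* 6 (1967), 505–517.
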